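\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wrt}{\,\mathrm d}
\newcommand{\calE}{\mathcal E}
\newcommand{\calL}{\mathcal L}
\newcommand{\calS}{\mathcal S}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An elementary proof of the petaloid law]{Random Polynomial Matrices: an Elementary Proof of the Petaloid Law}
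\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The petaloid law of Shah and Zeng gives the almost sure limiting distribution of the zeros of $\det(z^dI-Q(z))$, where $Q$ is an $N\times N$ polynomial matrix of degree less than $d$ whose value at each point is an elliptic random matrix. Its proof relies on the internal lemmas of Nguyen and O'Rourke's proof of the elliptic law, and through them on inverse Littlewood--Offord theorems for linear and bilinear forms.

We give a short proof from first principles, with the same two moments and a weaker covariance condition. A quasi-polynomial bound on the least singular value is enough, and it follows from a greedy choice of $O(\log^2N)$ coordinates. No result of random matrix theory or additive combinatorics is assumed.
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of $X\in\C^{N\times N}$ are the zeros of $\det(zI-X)$, and the uniform distribution on them is the empirical spectral distribution (ESD) of $X$. For centered entries of variance $1/N$, the ESD converges to the semi-circular law in the Hermitian case \cite{Wig} and to the circular law in the independent case \cite{Gir,BC}. Between these lies the elliptic law, in which each entry may be correlated with its mirror image across the diagonal \cite{NO}.

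The polynomial eigenvalue problem concerns instead
\begin{equation}\label{P}
P(z)=z^dI-Q(z),\qquad Q(z)=A_{d-1}z^{d-1}+\dots+A_1z+A_0,
\end{equation}
and the uniform distribution $\mu_P$ on the $Nd$ zeros of $\det P$. Suppose every $Q(z)$ is elliptic and satisfies a certain covariance condition. Shah and Zeng \cite[Theorem 2.13]{SZ} proved that $\mu_P$ then converges almost surely to an explicit measure, which they named the \emph{petaloid law}.

They observed that $\det P(z)$ is the characteristic polynomial of $Q(z)$ evaluated at $z^d$. The theorem therefore reduces to the convergence of $\frac1N\log|\det(w-X)|$ for an elliptic matrix $X$ at one prescribed point $w$. This is where the difficulty lies. The statement of the elliptic law says nothing about an individual $w$, so Shah and Zeng extract what they need from its seventy-page proof \cite{NO}. That proof has four ingredients: a polynomial bound on the least singular value, a bound on the intermediate singular values, a comparison with Gaussian matrices, and the Gaussian limit. The first occupies Sections 2--6 of \cite{NO} and rests on inverse theorems involving generalized arithmetic progressions.

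This note proves the convergence directly, and with it the petaloid law in full (Theorem \ref{main}). There are three simplifications.
\begin{enumerate}
\item The least singular value only has to exceed $\exp(-C\log^3N)$. This leaves room to change scale $\log^2N$ times, and a greedy algorithm and a packing argument then replace the inverse theorems.
\item A single Schur complement formula both counts the small singular values and determines the limit. No Gaussian comparison is needed.
\item The limit is the infimum of an explicit function of one real variable. This covers degenerate ellipses too, so the semi-circular law is not needed either.
\end{enumerate}
Beyond basic probability and linear algebra we use two textbook facts, McDiarmid's inequality and the compactness of families of subharmonic functions. Both are stated where they are used.

\subsection{Related work}
The reduction to a fixed $z$ is from \cite{SZ}, as is the treatment of a degenerate elliptic matrix as a rotated Hermitian matrix plus a small diagonal.

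The closest antecedent of our least singular value bound is the work of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS} on exact singularity of symmetric sign matrices. Working modulo a prime, they greedily choose a few coordinates of a null vector and confine the rest to the likely values of the resulting random walk. Lemmas \ref{cover} and \ref{null} carry this idea over to approximate null vectors in $\C^N$. Searching through scales for one at which a concentration probability stabilizes is a device of Tao and Vu \cite{TV}, and the Fourier estimates go back to Hal\'asz \cite{Hal}. The decoupling step is that of Costello, Tao and Vu \cite{CTV}, used much as in \cite{Ver}. Isolating one vector of a mixed linear form through two independent combinations is an idea from \cite{NO}. Jain \cite{Jai} gave a different combinatorial approach for matrices with independent entries.

Hermitization is due to Girko \cite{Gir}. The $2\times2$ block resolvent and its concentration are standard; see \cite{BC}. Formulas related to Lemma \ref{var} appear in free probability \cite{BYZ,Kar}. Han and Song \cite{HS} recently proved an elliptic law by a second moment method. They allow sparse variance profiles, but assume bounded densities and a mixed fourth moment, so their result does not cover the entries allowed here.

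\subsection{Notation and terminology}
The letters $P$, $Q$, $d$ always refer to \eqref{P}, and dependence on $N$ is usually suppressed. Implied constants may depend on the laws of the entries and on a bound for $|w|$. We write $s_j(A)$ for the singular values of $A$, $s_{\min}(A)$ for the least of them, and $\|A\|_F$ for the Frobenius norm. The restriction of a vector $v$ to an index set $I$ is $v_I$, and $(v,x)$ is $v$ with the coordinate $x$ appended. The imaginary unit is $\ii$. The concentration function of a complex random variable $Y$ is
\[\calL(Y,r)=\sup_{a\in\C}\Pr(|Y-a|\le r).\]
It cannot increase when an independent variable is added to $Y$.

\section{The Petaloid Law}
We must show that $\frac1N\sum_j\log s_j(w-X)$ converges, and the danger comes from singular values near zero. We will see that only $O(N^{3/4})$ of them lie below $N^{-1/4}$. If none lies below $\exp(-C\log^3N)$, their total contribution is $O(N^{-1/4}\log^3N)$, and the remaining ones can be handled by a resolvent.

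Section \ref{s1} defines the matrices and the limit. Section \ref{s2} bounds the least singular value. Section \ref{s3} proves convergence of the logarithmic potential at a fixed point, and Section \ref{s4} deduces the theorem.

\subsection{Elliptic matrices}\label{s1}

\begin{definition}[Elliptic matrices]
Let $(\xi_1,\xi_2)$ be a centered random vector in $\C^2$ with
\[\E|\xi_1|^2=\E|\xi_2|^2=\sigma^2<\infty,\qquad \E\xi_1\xi_2=g.\]
Take an infinite array $(x_{ij})$ whose pairs $(x_{ij},x_{ji})$, $i<j$, are copies of $(\xi_1,\xi_2)$ and whose diagonal entries are copies of a centered variable of finite variance, all independent. The matrices $X=N^{-1/2}(x_{ij})_{i,j\le N}$ are \emph{elliptic}. They are \emph{admissible} if $|g|=\sigma^2$ or if $\xi_1,\xi_2$ are linearly independent over $\C$.
\end{definition}

\begin{remark}\label{c1}
Condition C1 of \cite{SZ} requires, among other things, that $\E\xi_1\bar\xi_2=\tau\bar g$ for some $|\tau|\le1$. If $|g|<\sigma^2$, this gives $|\E\xi_1\bar\xi_2|<\sigma^2$, so $\xi_1$ and $\xi_2$ are not proportional. Thus C1 implies admissibility.
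\end{remark}

Let $\calE$ be the filled ellipse with foci $\pm2\sqrt g$ and semi-major axis $\sigma+|g|/\sigma$, with $\calE=\{0\}$ if $\sigma=0$. Call $w$ \emph{exceptional} if $|g|=\sigma^2$ and $w^2\in g\cdot[0,\infty)$. When the ellipse is degenerate, all its points are exceptional. For non-exceptional $w$ put
\begin{equation}\label{U}
U^{\sigma,g}(w)=\begin{dcases}
\frac12-\frac{\sigma^2|w|^2-\Re(\bar gw^2)}{2(\sigma^4-|g|^2)}-\log\sigma& w\in\calE,\\
-\log|\zeta|-\frac12\Re\frac g{\zeta^2}& w\notin\calE,
\end{dcases}
\end{equation}
where $\zeta=\frac12\big(w+\sqrt{w^2-4g}\big)$ is the root of $\zeta^2-w\zeta+g$ of larger modulus. This is the potential of \cite{SZ}, since $g/\zeta^2=(w-\sqrt{w^2-4g})/(w+\sqrt{w^2-4g})$.

Multiplying $X$ and $w$ by $\lambda\ne0$ preserves admissibility and lowers \eqref{U} by $\log|\lambda|$. So when $\sigma>0$ we may normalize to
\begin{equation}\label{norm}
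\sigma=1,\qquad g=\rho\in[0,1].
\end{equation}

\begin{lemma}[Variational formula]\label{var}
Assume \eqref{norm}, let $w$ be non-exceptional, and for $t>1$ and $\eta\ge0$ set
\[\Phi(t,\eta)=\log t-1+\frac{\eta^2}{t-1}+\frac{(\Re w)^2}{t+\rho}+\frac{(\Im w)^2}{t-\rho}.\]
For $\eta>0$, the function $\Phi(\cdot,\eta)$ has a unique critical point $t(\eta)$. With $a(\eta)=\eta/(t(\eta)-1)$,
\[\int_0^\infty\Big(\frac\eta{1+\eta^2}-a(\eta)\Big)\wrt\eta=\frac12\inf_{t>1}\Phi(t,0)=-U^{1,\rho}(w).\]
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{crit}
t\,\partial_t\Phi=1-\frac{t\eta^2}{(t-1)^2}-t|b|^2,\qquad\text{where}\quad b=\frac{\Re w}{t+\rho}+\ii\,\frac{\Im w}{t-\rho}.
\end{equation}
For $|h|\le1$, the function $t/(t-h)^2$ has negative derivative on $t>1$. So for $\eta>0$, \eqref{crit} increases from $-\infty$ to $1$ with positive derivative. Its unique zero $t(\eta)$ is smooth in $\eta$ and minimizes $\Phi$.

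The minimum $F(\eta)$ satisfies $F'=\partial_\eta\Phi=2a$ and $F(0+)=\inf_t\Phi(t,0)$. As $\eta\to\infty$, \eqref{crit} gives $t(\eta)/\eta^2\to1$, so $F(\eta)-\log(1+\eta^2)\to0$. This proves the first equality.

Now let $\eta=0$. The limit of \eqref{crit} as $t\downarrow1$ is nonnegative exactly when $w\in\calE$. In that case the infimum is $\Phi(1,0)$, which gives the first line of \eqref{U}. Otherwise it is attained at some $t>1$ with $t|b|^2=1$. Then $\zeta=tb=1/\bar b$ satisfies $|\zeta|^2=t>\rho$ and $w=tb+\rho\bar b=\zeta+\rho/\zeta$. Hence $\zeta$ is the larger root, and
\[\Phi(t,0)=\log|\zeta|^2-1+\Re(w\bar b)=\log|\zeta|^2+\Re(\rho/\zeta^2).\qedhere\]
\end{proof}

\subsection{Least singular value}\label{s2}
In this subsection $X$ is elliptic and $\xi_1,\xi_2$ are linearly independent.

We measure the concentration of a vector $v\in\C^I$ with a reference walk $S_v=\sum_jn_jv_j$. The $n_j$ are independent, and each is the difference of two independent Poisson variables of mean $\kappa/2$. Put
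\[p_\kappa(v)=\E e^{-|S_v|^2/2},\qquad\psi_v(\theta)=\sum_j\big(1-\cos\Re(\theta v_j)\big).\]
Let $\theta$ have independent $N(0,1)$ real and imaginary parts. Then $\E e^{\ii\Re(\theta x)}=e^{-|x|^2/2}$, and $S_v$ has characteristic function $e^{-\kappa\psi_v}$. Therefore
\begin{equation}\label{four}
\E e^{-|S_v-x|^2/2}=\E\big[\cos\Re(\theta x)\,e^{-\kappa\psi_v(\theta)}\big],\qquad p_\kappa(v)=\E e^{-\kappa\psi_v(\theta)}.
\end{equation}
From these formulas, $p_\kappa(\lambda v)$ is a nonincreasing function of $|\lambda|$ and of $\kappa$, and appending a coordinate cannot increase it. Also $|p_\kappa(v)-p_\kappa(v')|\le\|v-v'\|_1$ for $\kappa\le1$. We will use twice that $\sqrt{1-\cos s}=|1-e^{\ii s}|/\sqrt2$ is subadditive in $s$.

\begin{lemma}[Small balls]\label{ball}
There are $c,\kappa\in(0,\frac12)$ with the following properties. Let $(x_j,y_j)_{j\in I}$ be independent, each a copy of $(\xi_1,\xi_2)$ or of $(\xi_2,\xi_1)$, and let $u,v\in\C^I$. Then
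\begin{enumerate}[(a)]
\item $\calL(x_j,c)\le1-c$;
\item $\calL(\sum x_jv_j,\,c)\le2p_\kappa(v)$ if all the pairs are of the same kind;
\item $\calL(\sum(x_jv_j+y_ju_j),\,c)\le2p_\kappa(v)^{1/4}$ in general.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) holds for small $c$ because $\xi_1$ and $\xi_2$ are not constant. Write $L=\sum(x_jv_j+y_ju_j)$ and $q=\calL(L,c)$.

Suppose first that all pairs are of the same kind, and let $(\alpha,\beta)$ be the difference of two independent copies of one pair. By linear independence, its support spans $\C^2$. Take small balls $\mathcal B_1,\mathcal B_2$ around two linearly independent points of the support. If $c$ and $\kappa$ are small enough, each ball has probability at least $8\kappa$, and any points $(\alpha_k,\beta_k)\in\mathcal B_k$ satisfy
\[(1,0)=\lambda_1(\alpha_1,\beta_1)+\lambda_2(\alpha_2,\beta_2)\quad\text{for some }|\lambda_k|\le1/(2c).\]
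Choose $c$ and $\kappa$ to work for both kinds of pair.

We have $\Pr(|L-a|\le c)\le2\E e^{-|L-a|^2/2c^2}=2\E e^{\ii\Re(\theta(L-a)/c)}$. Bound the characteristic function $\phi$ of each summand of $L$ by $|\phi|\le e^{-(1-|\phi|^2)/2}$, and then apply Jensen's inequality. For $k=1,2$ this gives
\[q\le2\,\E_\theta\exp\Big(-\tfrac12\E_{\alpha,\beta}\,\psi_{(\alpha v+\beta u)/c}(\theta)\Big)\le2\,\E\Big[p_{4\kappa}\Big(\frac{\alpha v+\beta u}c\Big)\Bigm|(\alpha,\beta)\in\mathcal B_k\Big].\]
Pick $(\alpha_k,\beta_k)\in\mathcal B_k$ attaining at least this average, and put $v^k=\lambda_k(\alpha_kv+\beta_ku)$. Then
\[v=v^1+v^2,\qquad q\le2p_{4\kappa}(2v^k).\]
If $u=0$, one of the $v^k$ equals $\lambda v$ with $|\lambda|\ge\frac12$, which proves (b).

In general, apply this to the two kinds of pair separately. We get $v=v^1+\dots+v^4$ with $q\le2p_{4\kappa}(2v^k)$ for every $k$. Subadditivity gives $\psi_v\le4\sum_k\psi_{v^k}$. So if $S^k$ are independent reference walks for the $v^k$ with parameter $4\kappa$, then
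\[p_\kappa(v)\ge\E\prod_ke^{-4\kappa\psi_{v^k}(\theta)}=\E e^{-|S^1+\dots+S^4|^2/2}\ge\prod_k\E e^{-|2S^k|^2/2}\ge(q/2)^4.\qedhere\]
\end{proof}

Fix these $c$ and $\kappa$, and write $p=p_\kappa$. The next lemma says that few values can be appended to a vector without lowering $p$.

\begin{lemma}[Covering]\label{cover}
There is $\eps\in(0,\frac12)$ such that, for every $v$, the set
\[T(v)=\{x\in\C:p(v,x)\ge(1-\eps)p(v)\}\]
can be covered by at most $\max\{1,1/(8p(v))\}$ closed unit disks.
\end{lemma}
\begin{proof}
Let $f(x)=\E e^{-|S_v-x|^2/2}$, so that $f(0)=p(v)$. The sum of $f$ over any $1$-separated set is at most an absolute constant $C_0$, since this is true of every translate of $e^{-|x|^2/2}$. Put $K=\lceil16C_0\rceil$ and $\eps=\kappa/(36K^2)$.

By \eqref{four} and Minkowski's inequality, $\delta(x)=\sqrt{f(0)-f(x)}$ is subadditive. Since $1-e^{-s}\ge s/2$ on $[0,1]$, \eqref{four} also gives $\frac\kappa2\delta(x)^2\le p(v)-p(v,x)$. Thus $\delta^2\le p(v)/(18K^2)$ on $T=T(v)$. It follows that $f\ge p(v)/2$ at every sum of at most $3K$ points of $T$. As $f$ vanishes at infinity, $T$ is compact.

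Let $x_0\in T$ have maximal modulus. If $|x_0|\le1$, one disk suffices. Otherwise let $Y$ be a maximal $1$-separated subset of $T$, so that the unit disks around $Y$ cover $T$. The $K|Y|$ points $y+3kx_0$, with $y\in Y$ and $0\le k<K$, are $1$-separated. Hence $K|Y|p(v)/2\le C_0$, and so $|Y|\le1/(8p(v))$.
\end{proof}

Set
\[m=\lceil\log^2N\rceil,\qquad r_\ell=N^{-4(\ell+1)},\qquad r=r_{2m}.\]
Call a square matrix $B$ \emph{good} if, whenever $v\ne0$ and $Bv$ is supported on a set $J$ with $|J|\le m$, there is a set $I$ disjoint from $J$ with
\[|I|=m\qquad\text{and}\qquad p\Big(\frac{v_I}{r\|v\|_\infty}\Big)\le2(1-\eps)^m.\]

\begin{lemma}[Null vectors]\label{null}
Let $B$ be a principal submatrix of $\sqrt N(X-w)$ of size $N-1$. The probability that $B$ is not good and has all entries at most $N^2$ in modulus is $e^{-\Omega(N)}$, uniformly in $w$. The same holds for $B^\top$.
\end{lemma}
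\begin{proof}
Since $X^\top$ is elliptic with the pair reversed, it suffices to treat $B$. Suppose the entries are at most $N^2$ and that $v,J$ violate the definition, with $\|v\|_\infty=|v_{j_0}|=1$. Round each coordinate of $v$ to the lattice $r_{3m}\Z[\ii]$ to get $\tilde v$. This changes $p(v_I/r)$ by at most $mN^{-4m}$ when $|I|=m$, so
\begin{equation}\label{bad}
p(\tilde v_I/r)>(1-\eps)^m\quad\text{for every $I$ of size $m$ disjoint from $J$.}
\end{equation}

\emph{Greedy step.} Split the indices into a lower half $U_1$ and an upper half $U_2$. Starting from empty sets, we grow $I_k\subset U_k\setminus J$ for $k=1,2$. With $\ell=|I_1|+|I_2|$, add an index $j\in U_k\setminus(I_k\cup J)$ to $I_k$ whenever
\[p\big(\tilde v_{I_k\cup\{j\}}/r_{\ell+1}\big)\le(1-\eps)\,p\big(\tilde v_{I_k}/r_\ell\big).\]
By monotonicity, $p(\tilde v_{I_k}/r_\ell)\le(1-\eps)^{|I_k|}$ holds throughout for both $k$. By \eqref{bad}, the process therefore stops before either set has $m$ elements.

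For the final sets, write $p_k=p(\tilde v_{I_k}/r_\ell)$ and $v^k=\tilde v_{I_k}/r_{\ell+1}$. Every $j\in U_k\setminus(I_k\cup J)$ satisfies
\[p(v^k)\ge p(v^k,\tilde v_j/r_{\ell+1})>(1-\eps)p_k\ge(1-\eps)p(v^k).\]
So $p(v^k)\ge p_k/2$ and $\tilde v_j/r_{\ell+1}\in T(v^k)$. By Lemma \ref{cover}, all these $\tilde v_j$ lie within $r_{\ell+1}$ of a set $Y_k$ that is determined by $\ell$ and $\tilde v_{I_k}$ and has
\[|Y_k|\le\max\{1,1/(4p_k)\}.\]

Choose $K\supset J\cup I_1\cup I_2\cup\{j_0\}$ of size $O(m)$ so that $U_1\setminus K$ and $U_2\setminus K$ have the same size $n$. Let $v'$ agree with $\tilde v$ on $K$, and on $U_k\setminus K$ let $v'_j$ be a point of $Y_k$ nearest to $\tilde v_j$. Then $\|v-v'\|_\infty\le2r_{\ell+1}$, so for large $N$,
\begin{equation}\label{rows}
|(Bv')_i|\le2N^3r_{\ell+1}\le c\,r_\ell\qquad\text{for all }i\notin K.
\end{equation}

\emph{Union bound.} There are $N^{O(m^2)}=e^{o(N)}$ possibilities for $(K,I_1,I_2,\tilde v_K)$, and each leaves $(|Y_1||Y_2|)^n$ possibilities for $v'$. Fix one such $v'$, and condition on the entries of $B$ with both indices outside $K$. The entries $B_{ij}$ with $i\notin K$ and $j\in K$ remain independent, so the $2n$ events in \eqref{rows} are independent.

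Each of these events has probability at most $1-c$, by Lemma \ref{ball}(a) applied to column $j_0$. If $i\notin U_k$, the entries $B_{ij}$ with $j\in I_k$ all lie on one side of the diagonal, so Lemma \ref{ball}(b) also bounds the probability by $2p_k$. The total probability is therefore at most
\[e^{o(N)}\prod_{k=1,2}\Big(\max\Big\{1,\frac1{4p_k}\Big\}\min\{1-c,\,2p_k\}\Big)^n\le e^{o(N)}(1-c)^{2n},\]
and $2n=N-O(m)$.
\end{proof}

\begin{proposition}[Least singular value]\label{lsv}
For every $w\in\C$, we have $\Pr\big(s_{\min}(X-w)<r^4\big)=O(N^{-2})$. Here $\log(1/r)=O(\log^3N)$.
\end{proposition}
\begin{proof}
Let $W=\sqrt N(X-w)$. For almost every $w$, all principal submatrices of $W$ are almost surely invertible. Our bound will be locally uniform in $w$, so by continuity of $s_{\min}$ and Fatou's lemma it suffices to treat such $w$. By Chebyshev's inequality, outside an event of probability $O(N^{-2})$ all entries of $W$ are at most $N^2$ in modulus.

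Fix $i$. Let $B$ be $W$ without row and column $i$, and let $x^\top$ and $y$ be that row and column without their diagonal entry. Put
\[G=B^{-1},\qquad\gamma=\max_{j,k}|G_{jk}|,\qquad D=W_{ii}-x^\top Gy.\]
Row $i$ of $W^{-1}$ consists of $1/D$ and the entries of $-x^\top G/D$. When the entries of $W$ are at most $N^2$, the identity $BG=I$ gives $1\le N^3\gamma$, so this row has entries at most $N^3\gamma/|D|$. If $|D|>r^3\gamma$ for every $i$, then $\|W^{-1}\|\le N^4r^{-3}$, and hence $s_{\min}(X-w)\ge r^4$.

By Lemma \ref{null} and a union bound over $i$, it now suffices to prove the following. Conditionally on $W_{ii}$ and on any $B$ such that $B$ and $B^\top$ are good,
\begin{equation}\label{goal}
\Pr(|D|\le r^3\gamma)^2\le2\beta,\qquad\text{where}\quad\beta=2\big(2(1-\eps)^m\big)^{1/4}=e^{-\Omega(\log^2N)}.
\end{equation}

Let $h^\top$ be a row of $G$ with $\|h\|_\infty=\gamma$. Since $B^\top h$ is a coordinate vector, there is a set $J$ of size $m$ with $p(h_J/(r\gamma))\le2(1-\eps)^m$. Resample the pairs $(x_j,y_j)$ with $j\in J$ to obtain $x',y',D'$. The variables $D$ and $D'$ are independent and identically distributed given the other pairs. So by Cauchy--Schwarz, the left side of \eqref{goal} is at most $\Pr(|D'-D|\le2r^3\gamma)$. Moreover,
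\[D'-D=a+\sum_{j\notin J}(x_jv_j+y_ju_j),\qquad v=G(y-y'),\quad u=G^\top(x-x'),\]
where $a,u,v$ depend only on the old and new pairs indexed by $J$.

One coordinate of $v$ is $\sum_{j\in J}h_j(y_j-y'_j)$. By Lemma \ref{ball}(c), we have $\|v\|_\infty>cr\gamma$ except with probability $\beta$. Fix pairs indexed by $J$ for which this holds. Since $Bv=y-y'$ is supported on $J$, goodness of $B$ provides a set $I$ disjoint from $J$. Lemma \ref{ball}(c), applied to the pairs indexed by $I$, shows that
\[|D'-D|>cr\|v\|_\infty>c^2r^2\gamma\ge2r^3\gamma\]
except with probability $\beta$, for large $N$. This proves \eqref{goal}.
\end{proof}

\subsection{Logarithmic potential}\label{s3}
Fix a non-exceptional $w$, and put $A=w-X$ and
\[a_N(\eta)=\frac1N\sum_j\frac\eta{s_j(A)^2+\eta^2}.\]
Integrating term by term gives
\begin{equation}\label{logdet}
\frac1N\log|\det A|=\int_0^\infty\Big(\frac\eta{1+\eta^2}-a_N(\eta)\Big)\wrt\eta.
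\end{equation}
To pass to the limit we need the following lemma.

\begin{lemma}\label{res}
Let $X$ be elliptic and normalized as in \eqref{norm}.
\begin{enumerate}[(a)]
\item Almost surely, for all large $N$, we have $a_N(\eta)\le8$ for every $\eta\in[N^{-1/4},1]$.
\item For each $\eta>0$, $a_N(\eta)$ converges almost surely to the number $a(\eta)$ of Lemma \ref{var}.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the Hermitian matrix
\[H=\pmat{\eta&A\\A^*&-\eta},\qquad H^{-1}=\pmat{\eta(AA^*+\eta^2)^{-1}&A(A^*A+\eta^2)^{-1}\\A^*(AA^*+\eta^2)^{-1}&-\eta(A^*A+\eta^2)^{-1}},\]
for which $\|H^{-1}\|\le1/\eta$. Pair index $i$ with $N+i$, so that $H$ becomes an $N\times N$ array of $2\times2$ blocks. Then
\[H_{ij}=-\frac1{\sqrt N}\pmat{0&x_{ij}\\\bar x_{ji}&0}\quad(i\ne j),\qquad M_N:=\frac1N\sum_i(H^{-1})_{ii}=\pmat{a_N&b_N\\\bar b_N&-a_N}\]
for some $b_N\in\C$. Let $G$ be the inverse of $H$ with block row and column $i$ deleted, and let $M'=\frac1N\sum_{j\ne i}G_{jj}$. Schur's formula reads
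\begin{equation}\label{schur}
(H^{-1})_{ii}=\Sigma_i^{-1},\qquad\Sigma_i=H_{ii}-\sum_{j,k\ne i}H_{ij}G_{jk}H_{ki},
\end{equation}
and $G$ is independent of the other factors. We record two estimates.

\emph{Concentration.} Changing row and column $i$ of $A$ changes $H^{-1}$ by a matrix of rank at most $4$ and norm at most $2/\eta$. So each entry of $M_N$ changes by at most $8/(N\eta)$. Setting that row and column to zero shows that $\|M_N-M'\|=O(1/(N\eta))$.

McDiarmid's inequality \cite{McD} concerns a real function of $N$ independent arguments, each of which can change it by at most $\delta$. It states that the function deviates from its mean by more than $s$ with probability at most $2e^{-2s^2/(N\delta^2)}$. Take as arguments the families $\{x_{ij},x_{ji}:j\le i\}$. Then
\begin{equation}\label{conc}
\Pr(|f-\E f|>s)\le2e^{-N\eta^2s^2/32}\qquad\text{for }f=a_N,\ \Re b_N,\ \Im b_N.
\end{equation}

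\emph{Quadratic forms.} Let $(f_j,h_j)$ be independent centered square-integrable pairs, drawn from finitely many fixed laws, and let $R$ be a deterministic matrix. The off-diagonal part of $\sum R_{jk}f_jh_k$ has mean zero and variance $O(\|R\|_F^2)$. The diagonal part has variance $O(\|R\|_F^2)$ if the $f_j$ are bounded. In general, truncating $f_jh_j$ shows that the diagonal part is within $o(N)\|R\|$ of its mean in $L^1$.

\emph{Proof of (a).} The upper left entry of $\Sigma_i$ is $\eta+\alpha_i$, where $\alpha_i=f^*Rf/N$ and $f=(\bar x_{ij})_{j\ne i}$. Here $R_{jk}=-(G_{jk})_{22}$, so $0<R\le1/\eta$. The lower right entry of the Hermitian matrix $\Sigma_i$ is negative. Hence $(\Sigma_i^{-1})_{11}\le1/(\eta+\alpha_i)$.

Condition on $G$, and put $a'=\tr R/N=a_N+O(1/(N\eta))$. Let $\hat f_j$ be a bounded centered truncation of $f_j$ with $\E|f_j-\hat f_j|^2\le\frac12$. Then
\[f^*Rf\ge f^*Rf-(f-\hat f)^*R(f-\hat f)=2\Re(\hat f^*Rf)-\hat f^*R\hat f.\]
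The right side has mean at least $Na'/2$ and variance $O(\|R\|_F^2)=O(Na'/\eta)$. By Chebyshev's inequality, $\alpha_i\ge a'/4$ except with probability $O(1/(N\eta a'))$. Therefore
\[\E a_N^2\le\frac1N\sum_i\E\frac{a_N}{\eta+\alpha_i}\le4+O\Big(\frac1{N\eta^2}\Big).\]
By \eqref{conc} and Borel--Cantelli, almost surely $a_N\le4$ at all powers of two in $[N^{-1/4},1]$ once $N$ is large. Since $\eta a_N(\eta)$ is increasing in $\eta$, part (a) follows.

\emph{Proof of (b).} Fix $\eta$, and define
\[\calS\pmat{a&b\\\bar b&-a}=\pmat{\eta+a&w-\rho\bar b\\\bar w-\rho b&-\eta-a}.\]
Taking expectations in \eqref{schur} gives $\E[\Sigma_i\mid G]=\calS(M')$. The two estimates above show that $\E\|\Sigma_i-\calS(\E M_N)\|\to0$ uniformly in $i$. Multiply by $\Sigma_i^{-1}$, whose norm is at most $1/\eta$, and average over $i$. This yields $\calS(\E M_N)\,\E M_N\to I$.

Let $M$, with entries $a\ge0$ and $b$, be a limit point of the bounded sequence $\E M_N$. Since $M^2=(a^2+|b|^2)I$, the equation $\calS(M)M=I$ says that $\calS(M)=tM$ with $t=1/(a^2+|b|^2)$. That is,
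\[(t-1)a=\eta,\qquad tb+\rho\bar b=w,\qquad ta^2+t|b|^2=1.\]
The first equation forces $t>1$. The second identifies $b$ with the $b$ of \eqref{crit}, and the third says that \eqref{crit} vanishes. Thus $t=t(\eta)$ and $a=a(\eta)$. So $\E a_N\to a(\eta)$, and \eqref{conc} gives almost sure convergence.
\end{proof}

\begin{proposition}\label{point}
If $X$ is admissible and $w$ is non-exceptional, then almost surely
\[-\frac1N\log|\det(w-X)|\to U^{\sigma,g}(w).\]
\end{proposition}
\begin{proof}
By the strong law of large numbers, almost surely $\|A\|_F^2/N$ stays bounded and $\max_i|X_{ii}|\to0$. If $\sigma=0$, then $X$ is diagonal and $w\ne0$, so the claim follows. Otherwise assume \eqref{norm}.

Almost surely, $s_{\min}(A)\ge e^{-O(\log^3N)}$ for all large $N$. For $\rho<1$ this is Proposition \ref{lsv} with Borel--Cantelli. For $\rho=1$ we have $\xi_2=\bar\xi_1$, so $X$ is Hermitian off its diagonal, and $s_{\min}(A)\ge|\Im w|-o(1)$ with $\Im w\ne0$.

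Split \eqref{logdet} at $\eta_0=N^{-1/4}$. The inequality $\log(1+y)\le\frac y{1+y}(1+\log(1+y))$ and Lemma \ref{res}(a) give
\[\int_0^{\eta_0}a_N\wrt\eta=\frac1{2N}\sum_j\log\Big(1+\frac{\eta_0^2}{s_j(A)^2}\Big)\le\eta_0\,a_N(\eta_0)\Big(1+\log\big(1+s_{\min}(A)^{-2}\big)\Big)\to0.\]
The integrand of \eqref{logdet} is at most $9$ in modulus on $[\eta_0,1]$, and at most $(1+\|A\|_F^2/N)\eta^{-3}$ for $\eta\ge1$. By Lemma \ref{res}(b) and Fubini's theorem, almost surely $a_N(\eta)\to a(\eta)$ for almost every $\eta$. Dominated convergence and Lemma \ref{var} finish the proof.
\end{proof}

\subsection{Petaloid law}\label{s4}

\begin{definition}[Admissible polynomial matrices]
Let $P$ be as in \eqref{P}, with $(A_\ell)_{ij}=x_{ij\ell}/\sqrt N$ for an infinite array $(x_{ij\ell})$. We call $P$ \emph{admissible} if $Q(z)$ is an admissible elliptic matrix for each $z\in\C$. The parameters of $Q(z)$ are written
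\[\sigma(z)^2=N\E|Q_{12}(z)|^2,\qquad g(z)=N\E\big[Q_{12}(z)Q_{21}(z)\big].\]
\end{definition}

As in \cite{SZ}, independence is required only for each $z$ separately. By Remark \ref{c1}, every $P$ satisfying their condition C1-P, namely that each $Q(z)$ satisfies C1, is admissible. Interpolation at $d$ points shows that each $x_{ij\ell}$ is square-integrable. Hence $g$ is a polynomial of degree at most $2d-2$, and $\sigma(z)=O(|z|^{d-1})$ at infinity.

\begin{theorem}[Petaloid law]\label{main}
Let $P$ be admissible of degree $d$; in particular, $P$ may be any polynomial matrix satisfying \textnormal{C1-P}. Then almost surely $\mu_P$ converges weakly to the probability measure
\[-\frac1{2\pi d}\,\Delta\Big(z\mapsto U^{\sigma(z),\,g(z)}(z^d)\Big),\]
where $U$ is given by \eqref{U} and $\Delta$ is the distributional Laplacian.
\end{theorem}
\begin{proof}
Put
\[u_N(z)=\frac1{Nd}\log|\det(z^d-Q(z))|,\qquad u(z)=-\frac1dU^{\sigma(z),g(z)}(z^d).\]
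Each $u_N$ is subharmonic, with $\Delta u_N=2\pi\mu_P$.

If $z\ne0$ and $z^d$ is exceptional for $Q(z)$, then $g(z)\ne0$ and $z^{2d}/g(z)$ is real. This rational function is nonconstant because $\deg g<2d$, so such $z$ form a null set. For all other $z\ne0$, Proposition \ref{point} gives $u_N(z)\to u(z)$ almost surely. By Fubini's theorem, almost surely $u_N\to u$ almost everywhere.

The AM--GM inequality gives $|\det P(z)|^{2/N}\le\|P(z)\|_F^2/N$. Almost surely $\|Q(z)\|_F^2/N$ stays bounded at $d$ fixed points, and hence, by interpolation, on every compact set. So the $u_N$ are uniformly bounded above on compact sets.

A sequence of subharmonic functions on $\C$ with this property either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ \cite[Theorem 4.1.9]{Hor}. For any subsequence of $(u_N)$, almost everywhere convergence excludes the first alternative and identifies the limit in the second. Thus $u_N\to u$ in $L^1_{\rm loc}$, and $\mu_P$ converges vaguely to $\mu=\frac1{2\pi}\Delta u$.

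It remains to check that no mass escapes. For large $|z|$, the second line of \eqref{U} applies with $\zeta=z^d(1+o(1))$, so $u(z)=\log|z|+o(1)$. Let $\chi:\C\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $0$. As $R\to\infty$,
\[\int\chi(z/R)\wrt\mu(z)=\frac1{2\pi}\int\Delta\chi(z)\,u(Rz)\wrt^2z\to\frac1{2\pi}\int\Delta\chi(z)\log|z|\wrt^2z=1.\]
So $\mu$ is a probability measure and the convergence is weak.
\end{proof}

\begin{remark}
The case $d=1$ is the almost sure elliptic law under two moments. Here it holds for every pair $(\xi_1,\xi_2)$ that is not proportional, without the covariance restriction of \cite[Theorem 1.8]{NO}. We have not treated the low-rank perturbations allowed there, and the bound on the least singular value in Proposition \ref{lsv} is weaker than their polynomial one.
\end{remark}

\section*{AI Usage Statement}
This note, including its proofs, was written by an AI language model. It has not been refereed or formally verified.

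\begin{thebibliography}{CJMS22}

\bibitem[BC12]{BC}
C.~Bordenave and D.~Chafa\"i.
Around the circular law.
\emph{Probab. Surv.}, 9:1--89, 2012.

\bibitem[BYZ22]{BYZ}
S.~Belinschi, Z.~Yin, and P.~Zhong.
The Brown measure of a sum of two free random variables, one of which is triangular elliptic.
arXiv:2209.11823, 2022.

\bibitem[CJMS22]{CJMS}
M.~Campos, M.~Jenssen, M.~Michelen, and J.~Sahasrabudhe.
Singularity of random symmetric matrices revisited.
\emph{Proc. Amer. Math. Soc.}, 150, 2022. arXiv:2011.03013.

\bibitem[CTV06]{CTV}
K.~Costello, T.~Tao, and V.~Vu.
Random symmetric matrices are almost surely nonsingular.
\emph{Duke Math. J.}, 135:395--413, 2006.

\bibitem[Gir85]{Gir}
V.~L. Girko.
Circular law.
\emph{Theory Probab. Appl.}, 29:694--706, 1985.

\bibitem[Hal77]{Hal}
G.~Hal\'asz.
Estimates for the concentration function of combinatorial number theory and probability.
\emph{Period. Math. Hungar.}, 8:197--211, 1977.

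\bibitem[H\"or90]{Hor}
L.~H\"ormander.
\emph{The Analysis of Linear Partial Differential Operators I}.
Springer, second edition, 1990.

\bibitem[HS26]{HS}
Y.~Han and Z.~Song.
A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices.
arXiv:2611.25547, 2026.

\bibitem[Jai19]{Jai}
V.~Jain.
The strong circular law: a combinatorial view.
arXiv:1904.11108, 2019.

\bibitem[Kar26]{Kar}
V.~Kargin.
Fuglede--Kadison determinants of shifted matrix semicircles.
arXiv:2610.15180, 2026.

\bibitem[McD89]{McD}
C.~McDiarmid.
On the method of bounded differences.
In \emph{Surveys in Combinatorics, 1989}, pages 148--188. Cambridge Univ. Press, 1989.

\bibitem[NO15]{NO}
H.~H. Nguyen and S.~O'Rourke.
The elliptic law.
\emph{Int. Math. Res. Not.}, 2015(17):7620--7689, 2015.

\bibitem[SZ26]{SZ}
R.~Shah and E.~Zeng.
Spectra of random polynomial matrices: the petaloid law.
arXiv:2609.40232, 2026.

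\bibitem[TV08]{TV}
T.~Tao and V.~Vu.
Random matrices: the circular law.
\emph{Commun. Contemp. Math.}, 10:261--307, 2008.

\bibitem[Ver14]{Ver}
R.~Vershynin.
Invertibility of symmetric random matrices.
\emph{Random Structures Algorithms}, 44:135--182, 2014.

\bibitem[Wig58]{Wig}
E.~P. Wigner.
On the distribution of the roots of certain symmetric matrices.
\emph{Ann. of Math.}, 67:325--327, 1958.

\end{thebibliography}

\end{document}
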